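\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=magenta}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title[Phase transitions via the Poisson flow]{Continuous phase transitions in multimodal models via the Poisson flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Mun and Rosenzweig on mean-field free energies on the circle: under a decay condition on the Fourier coefficients of the interaction, the phase transition is continuous and takes place at the linear stability threshold. We show that up to this threshold the free energy strictly decreases along the Poisson semigroup. This comes down to one application of the Cauchy--Schwarz inequality. The Lebedev--Milin inequality, its dual form, and its extremizers are not needed.

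For interactions that are bounded above, the same estimate proves their conjecture that the uniform distribution is the only critical point up to and including the threshold. This applies to the \emph{Doi--Onsager} model, and to the \emph{noisy transformer} and \emph{Hegselmann--Krause} models whenever their transitions are continuous.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the \emph{free energy}
\begin{equation}\label{eq:F}
\F_K(q)\coloneqq H(q)-K\E(q),\qquad
H(q)\coloneqq\int_\T q\log q\,d\theta,\qquad
\E(q)\coloneqq\iint_{\T^2}W(\theta-\theta')q(\theta)q(\theta')\,d\theta\,d\theta',
\end{equation}
of a probability density $q$ on $\T=\R/\Z$. The \emph{coupling constant} $K$ is nonnegative, and the \emph{interaction potential} $W\in L^1(\T)$ is real and even. Subtracting a constant, we take $W$ to have mean zero, so that the \emph{uniform distribution} $q_u\equiv1$ has $\F_K(q_u)=0$.

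One says that a \emph{phase transition} occurs at $K_c$ if $q_u$ is the only minimizer of $\F_K$ for $K<K_c$, is still a minimizer for $K=K_c$, and there is a nonuniform minimizer for each $K>K_c$. The transition is \emph{continuous} if, in addition, $q_u$ is the only minimizer at $K_c$ and every family of minimizers $q_K$ tends to $q_u$ in $L^1$ as $K\downarrow K_c$. The natural candidate for $K_c$ is the \emph{linear stability threshold}
\[
K_\#\coloneqq\Big(2\max_{k\ge1}\wh W(k)\Big)^{-1},\qquad \wh W(k)\coloneqq\int_\T W(\theta)e^{-2\pi ik\theta}\,d\theta.
\]
A \emph{critical point} of $\F_K$ is a density of finite free energy\footnote{Finiteness is also required in \cite[Section 2.2]{MR26b}, where $\F_K$ is evaluated at the critical point. It is automatic if $W$ is bounded above, since solutions of \eqref{eq:KM} are then bounded.} that solves the \emph{Kirkwood--Monroe equation}
\begin{equation}\label{eq:KM}
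q=Z^{-1}e^{2KW*q},\qquad Z=\int_\T e^{2KW*q}\,d\theta.
\end{equation}

\subsection{Earlier work on multimodal interactions}

The relation between $K_c$, $K_\#$, and the continuity of the transition was developed by Chayes and Panferov \cite{CP10} and by Carrillo et al.\ \cite{CGPS20}. Potentials with two Fourier modes are treated in \cite{MR26a}. For infinitely many modes, Mun and Rosenzweig \cite{MR26b} found a decay condition on $\wh W$ that forces a continuous transition at $K_\#$. With it, they determined when the Doi--Onsager, noisy transformer, and Hegselmann--Krause models have continuous transitions. They later carried their method to spheres \cite{MR26c}. Both papers rest on sharp inequalities quoted from harmonic analysis. Both obtain uniqueness of critical points for $K\le K_c/2$ and conjecture that, for the continuous transitions they consider, it persists up to $K_c$.

\subsection{Main results}

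We set $\E(q)=-\infty$ if the double integral in \eqref{eq:F} is not absolutely convergent, and $\F_K(q)=+\infty$ in that case or if $H(q)=+\infty$.\footnote{In \cite{MR26b}, $\F_K$ is introduced as the lower semicontinuous extension of its restriction to smooth densities. With that definition, the approximation in Step 1 of Section \ref{ssec:proof} is automatic.} From the standing assumptions of \cite[Section 1.2]{MR26b}, we retain only the following two.
\begin{enumerate}[(A1)]
\item For each $K\ge0$, the functional $\F_K$ is bounded below.
\item The energy $\E$ is upper semicontinuous along weakly convergent sequences of bounded entropy.
\end{enumerate}
Both hold for bounded $W$. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{MR26b}.

\begin{thm}[Mun--Rosenzweig]\label{thm:main}
Let $n\ge0$ be an integer, and let $W$ be a $\frac1{n+1}$-periodic potential satisfying \textup{(A1)}, \textup{(A2)}, $2\wh W(n+1)=1$, and
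\begin{equation}\label{eq:decay}
2\wh W(k)\le\frac{n+1}{k},\qquad\forall k\ge1.
\end{equation}
Then $K_c=K_\#=1$ and the phase transition is continuous. Moreover, for $K\le\frac12$, the only critical point of $\F_K$ is $q_u$.
\end{thm}

As a by-product, we extend the last assertion to the full range of $K$.

\begin{thm}\label{thm:crit}
Let $W$ be as in Theorem \ref{thm:main} and let $K\le1$. Then $q_u$ is the only solution of \eqref{eq:KM} in $L^2(\T)$. In particular, if $W$ is bounded above, then $q_u$ is the only critical point of $\F_K$.
\end{thm}

This proves the conjecture stated after \cite[Theorem 1.1]{MR26b} for all $W$ that are bounded above. For other $W$ and $\frac12<K\le1$, we do not rule out critical points outside $L^2$. The proof of Theorem \ref{thm:main} does not depend on Theorem \ref{thm:crit}.

\subsection{Comments on the proof}

The argument of \cite{MR26b} starts from the constrained Lebedev--Milin inequality and its cases of equality \cite{LM65,OPS88,Wid88}, the general case of which is derived from Szeg\H{o}'s limit theorem. The Donsker--Varadhan formula turns this into the logarithmic Hardy--Littlewood--Sobolev inequality on the circle (see also \cite{CL92,Blo07}), whose extremizers are then classified. Equation \eqref{eq:KM} supplies the periodicity of minimizers needed to apply it. One can shorten this route by rescaling to $n=0$ and using the classical proof of the Lebedev--Milin inequality \cite[Chapter 5]{Dur83}, but the reduction to periodic densities, the duality, and the analysis of extremizers all remain.

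We avoid these steps by differentiating $\F_K$ along the Poisson semigroup. Write $q=|f|^2$, where $f=\sum_{j\ge0}b_je^{2\pi ij\theta}$ is the outer function of $q$. The entropy decreases at the rate $2\sum_j j|b_j|^2$. On the other hand, Cauchy--Schwarz gives $|\wh q(k)|^2\le\sum_{j\ge k}|b_j|^2$, and summing over $k$ shows that $K\E$ decreases more slowly when $K\le 1$. Thus, every nonuniform density can be improved by smoothing it.

The ingredients have precedents. When all the weights $k\lambda_k^+$ in Lemma \ref{lem:CS} equal $1$, the underlying estimate is the sharp Gagliardo--Nirenberg inequality in the Hardy space, due to G\'erard and Grellier \cite{GG10}; see \cite{Poc11} for the real line. The relation $(e^g)'=g'e^g$ is also the starting point of the classical proof of the Lebedev--Milin inequality, where Cauchy--Schwarz is applied to a different sum, namely the recursion for the $b_j$. Carlen, Carrillo, and Loss \cite{CCL10} proved the two-dimensional logarithmic Hardy--Littlewood--Sobolev inequality by monotonicity along a nonlinear flow. Steps 2 and 3 of Section \ref{ssec:proof} are standard (cf.\ \cite{CP10}), and Step 4 condenses an argument of \cite{MR26b}. What appears to be new is the monotonicity of $\F_K$ in Proposition \ref{prop:mono} and its use for critical points. No result from these works is assumed in our proofs of the two theorems.

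\subsection{Applications to specific models}

The potentials of the three models are
\[
-|\sin(2\pi\theta)|,\qquad \beta^{-1}\big(e^{\beta\cos(2\pi\theta)}-1\big),\qquad (R-2\pi|\theta|)_+^2\quad(|\theta|\le\tfrac12),
\]
and all are bounded. By \cite[Section 3]{MR26b}, after normalization, the first satisfies the hypotheses of Theorem \ref{thm:main}, the second does so for $\beta\le\beta_*\approx2.447$, and the third does so for $2.139\approx R_*\le R\le\pi$. In each of these cases, Theorem \ref{thm:crit} shows that there is no nonuniform critical point for $K\le K_\#$. For the Doi--Onsager model, this enlarges the range $K\le3\pi/8$ of \cite{MR26b} to the optimal range $K\le3\pi/4$.

\section{Continuity of the phase transition}\label{sec:cont}

In this section we prove Theorem \ref{thm:main}. Put $\lambda_k\coloneqq2K\wh W(k)$ and $\lambda_k^+\coloneqq\max(\lambda_k,0)$. For smooth $q$, Parseval's identity gives
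\begin{equation}\label{eq:parseval}
K\E(q)=\sum_{k\ge1}\lambda_k|\wh q(k)|^2.
\end{equation}
We use the periodicity and decay of $W$ in the following form: if $K\le1$, then
\begin{equation}\label{eq:avg}
\sigma_j\coloneqq\sum_{1\le k\le j}k\lambda_k^+\le j\quad\text{for all }j\ge0,\qquad\text{and}\qquad\sigma_j<j\quad\text{for all large }j.
\end{equation}
Indeed, only multiples of $n+1$ contribute to $\sigma_j$, and each contributes at most $n+1$. For the second assertion, it is enough that \eqref{eq:decay} be strict at one such multiple, which follows from (A1), as observed in \cite[Remark 1.4]{MR26b}. Otherwise, for $0<c<1$, the density $p_c=\sum_{\ell\in\Z}c^{|\ell|}e^{2\pi i(n+1)\ell\theta}$ would have $\E(p_c)=-\log(1-c^2)$ and $H(p_c)\le\log\max p_c=\log\frac{1+c}{1-c}$, so that $\F_2(p_c)\to-\infty$ as $c\uparrow1$.

\subsection{Monotonicity along the Poisson flow}\label{ssec:mono}

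The following lemma is the only estimate we need.

\begin{lemma}\label{lem:CS}
Let $K\le1$. Suppose that $q\ne q_u$ is a probability density of the form $q=|f|^2$, where $f=\sum_{j\ge0}b_je^{2\pi ij\theta}$ and $\sum_j j|b_j|^2<\infty$. Then
\[
\sum_{k\ge1}k\lambda_k^+|\wh q(k)|^2<\sum_{j\ge1}j|b_j|^2.
\]
\end{lemma}

\begin{proof}
Since $\sum_j|b_j|^2=\int_\T q=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\wh q(k)|^2=\Big|\sum_{j\ge k}b_j\ol{b_{j-k}}\Big|^2\le\sum_{j\ge k}|b_j|^2,\qquad k\ge1.
\end{equation}
Multiplying by $k\lambda_k^+$, summing over $k$, and using \eqref{eq:avg}, we obtain
\[
\sum_{k\ge1}k\lambda_k^+|\wh q(k)|^2\le\sum_{j\ge1}\sigma_j|b_j|^2\le\sum_{j\ge1}j|b_j|^2.
\]
Suppose that both inequalities are equalities. By the second, $b_j=0$ whenever $\sigma_j<j$. Hence there is a last nonzero coefficient $b_d$, with $d\ge1$ because $q\ne q_u$, and $\sigma_d=d>\sigma_{d-1}$. Thus $\lambda_d^+>0$, so \eqref{eq:CS} must be an equality for $k=d$. This reads $|b_db_0|^2=|b_d|^2$, and gives the contradiction $|b_0|^2+|b_d|^2>1$.
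\end{proof}

Let $P_t$ be the Poisson semigroup, defined by $\wh{P_tq}(k)=e^{-|k|t}\wh q(k)$. For $t>0$, it is convolution with a smooth positive probability density, and it maps nonuniform densities to nonuniform densities.

\begin{prop}\label{prop:mono}
Let $K\le1$, and let $q\ne q_u$ be a smooth positive probability density. Then $t\mapsto\F_K(P_tq)$ is strictly decreasing on $[0,\infty)$.
\end{prop}

\begin{proof}
By the semigroup property, it suffices to show that the derivative at $t=0$ is negative. Set
\[
u\coloneqq\log q,\qquad g\coloneqq\tfrac12\wh u(0)+\sum_{k\ge1}\wh u(k)e^{2\pi ik\theta},\qquad f\coloneqq e^g.
\]
Then $|f|^2=e^{g+\ol g}=q$. Like $g$, the function $f$ is smooth and has no negative frequencies; write $f=\sum_{j\ge0}b_je^{2\pi ij\theta}$. Since $f'\ol f=g'q$, we have
\[
\sum_{j\ge1}j|b_j|^2=\frac1{2\pi i}\int_\T f'\ol f\,d\theta=\frac1{2\pi i}\int_\T g'q\,d\theta=\sum_{k\ge1}k\,\wh u(k)\ol{\wh q(k)}.
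\]
In particular, the last sum is real. Therefore, by \eqref{eq:parseval} and Lemma \ref{lem:CS},
\[
-\frac12\frac{d}{dt}\Big|_{t=0}\F_K(P_tq)
=\sum_{k\ge1}k\,\wh u(k)\ol{\wh q(k)}-\sum_{k\ge1}k\lambda_k|\wh q(k)|^2
\ge\sum_{j\ge1}j|b_j|^2-\sum_{k\ge1}k\lambda_k^+|\wh q(k)|^2>0.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:main}}{Proof of the main theorem}}\label{ssec:proof}

The hypotheses give $2\max_{k\ge1}\wh W(k)=1$, so $K_\#=1$.

\smallskip
\emph{Step 1: uniqueness of the minimizer for $K\le1$.} Let $q\ne q_u$ have finite free energy. We claim that
\begin{equation}\label{eq:chain}
\F_K(q)\ge\F_K(P_1q)>\lim_{t\to\infty}\F_K(P_tq)=0=\F_K(q_u).
\end{equation}
The strict inequality is Proposition \ref{prop:mono} applied to $P_1q$, and the limit vanishes because $P_tq\to1$ uniformly. The first inequality holds for smooth positive densities by the same proposition. It extends to bounded $q$ by approximating with $P_sq$, $s\downarrow0$, and then to general $q$ by approximating with the normalization of $\min(q,L)$, $L\uparrow\infty$. In each case, both sides converge by dominated convergence.

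\smallskip
\emph{Step 2: nonuniform minimizers for $K>1$.} We have
\[
\F_K\big(1+\varepsilon\cos(2\pi(n+1)\theta)\big)=\tfrac14(1-K)\varepsilon^2+O(\varepsilon^3)<0
\]
for small $\varepsilon>0$, so $q_u$ is not a minimizer. By (A1), the entropy $H=2\F_K-\F_{2K}$ is bounded on the set $\{\F_K\le0\}$. Weak compactness, lower semicontinuity of $H$, and (A2) then show that a minimizer exists. Together with Step 1, this gives $K_c=1$.

\smallskip
\emph{Step 3: continuity.} Let $K_i\downarrow1$ with $K_i\le2$, and let $q_i$ minimize $\F_{K_i}$. Then $0\le H(q_i)\le K_i\E(q_i)$. Hence $\F_2(q_i)\le0$, and $H(q_i)$ is bounded by Step 2. Along any subsequence converging weakly to some $q$, (A2) gives
\[
H(q)\le\limsup_i H(q_i)\le\limsup_i K_i\E(q_i)\le\E(q).
\]
Thus $\F_1(q)\le0$, so $q=q_u$ by Step 1, and the right-hand side is zero. It follows that $H(q_i)\to0$, and Pinsker's inequality $\|q_i-q_u\|_{L^1}^2\le2H(q_i)$ shows that the transition is continuous.

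\smallskip
\emph{Step 4: critical points for $K\le\frac12$.} Let $q$ be a critical point. Integrating the identity $\log q=2KW*q-\log Z$ against $q$ and against $1$, and using Jensen's inequality, we find
\[
\F_{2K}(q)=-\log Z=\int_\T\log q\,d\theta\le0.
\]
Since $2K\le1$, Step 1 gives $q=q_u$. \qed

\begin{remark}
The same proof works without periodicity or pointwise decay, provided that (A1) and (A2) hold, $2\max_{k\ge1}\wh W(k)=1$, and \eqref{eq:avg} holds at $K=1$. In Step 2, one perturbs by a mode at which the maximum is attained. For example, $W(\theta)=\cos(2\pi\theta)+a\cos(6\pi\theta)$ has a continuous transition at $K_c=1$ for all $a\le\frac23$, whereas \eqref{eq:decay} requires $a\le\frac13$.
\end{remark}

\section{Critical points up to the threshold}\label{sec:crit}

We now prove Theorem \ref{thm:crit}. Equation \eqref{eq:KM} says that $u=\log q$ satisfies $\wh u(k)=\lambda_k\wh q(k)$ for $k\ge1$. If $q$ is smooth, the derivative computed in Proposition \ref{prop:mono} therefore vanishes, and $q=q_u$ follows at once.

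For $q\in L^2$, we use a difference quotient and the following classical fact about outer functions \cite[Theorem 17.16]{Rud87}. If $q\ge0$ and both $q$ and $u=\log q$ are integrable, then the Taylor coefficients of
\[
F(z)\coloneqq\exp\Big(\tfrac12\wh u(0)+\sum_{k\ge1}\wh u(k)z^k\Big)=\sum_{j\ge0}b_jz^j,\qquad|z|<1,
\]
are square summable, and $f=\sum_{j\ge0}b_je^{2\pi ij\theta}$ satisfies $|f|^2=q$ almost everywhere.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $q\in L^2$ solve \eqref{eq:KM}. Then $u=2KW*q-\log Z\in L^2$, so $F$ is defined, and $|F(e^{-t+2\pi i\theta})|^2=e^{P_tu(\theta)}$ for $t>0$. By Parseval's identity and the convexity inequality $e^x-e^y\le e^x(x-y)$,
\begin{align*}
\sum_{j\ge1}(1-e^{-2jt})|b_j|^2
&=\int_\T\big(e^u-e^{P_tu}\big)\,d\theta\le\int_\T q\,(u-P_tu)\,d\theta\\
&=2\sum_{k\ge1}(1-e^{-kt})\lambda_k|\wh q(k)|^2\le2t\sum_{k\ge1}k\lambda_k^+|\wh q(k)|^2.
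\end{align*}
The last sum is finite because $k\lambda_k^+\le n+1$ and $q\in L^2$. Dividing by $2t$ and letting $t\downarrow0$, Fatou's lemma gives
\[
\sum_{j\ge1}j|b_j|^2\le\sum_{k\ge1}k\lambda_k^+|\wh q(k)|^2<\infty.
\]
By Lemma \ref{lem:CS}, this forces $q=q_u$. Finally, if $W$ is bounded above, then so is $W*q$ for every density $q$. All solutions of \eqref{eq:KM} are then bounded, and hence belong to $L^2$.
\end{proof}

\end{document}
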